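\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting and Swapping: A Short Proof of Long Cycles\\ in Synchronous Plurality Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weigel, Berriaud, and Wattenhofer study plurality elections in which all voters answer each poll with a trembling-hand best response. They prove that, for every odd $\ell\geq3$, three candidates and $3(\ell+4)$ initially truthful voters can produce a cycle with poll period $\ell$ and profile period $2\ell$. We give a short, self-contained proof of the full theorem from a simpler election. One group of voters counts through $\ell$ states, while a separate pair exchanges ballots in every round and doubles the period. The proof needs one decreasing threshold function and never evaluates a three-way tie. It works for every odd number of voters $N\geq3\ell+10$. We also derive both of their one-step convergence theorems from a single lemma, without computing any coefficient, and lower the lead required for arbitrarily many candidates from four votes to three.
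\end{abstract}

\section{Introduction}

A centrist is well ahead in the polls, and two challengers are level behind her. Some supporters of each challenger dread the other one. They retreat to the centrist, and come back once her lead looks safe enough. Two other voters mainly want the centrist to lose. They back different challengers, and each of them, leaving out her own ballot, finds the other's challenger one vote stronger. So they trade places, again and again. The first group moves the poll, whereas the second leaves no trace in it. How long can it take before everyone is back where they were?

Weigel, Berriaud, and Wattenhofer~\cite{wbw} give a model in which this question is precise. Voters revise simultaneously, each believing that every other ballot may change with a vanishing probability. When two candidates stand out in the first poll, one revision concentrates all votes on them, in line with Duverger's law~\cite{duverger}. In general, however, three candidates already allow cycles of unbounded length.

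Their proof of the latter theorem uses one kind of voter pair both to drive the poll and to double the period. This requires two families of utility thresholds, separate calculations for polls close to a three-way tie, and a proof that all the thresholds form one increasing chain. We give the two tasks to the two groups in the story. Only the simpler family of thresholds is then needed, and the poll can be kept away from three-way ties.

\paragraph{Contributions.}
Our main contribution is the proof of the long-cycle theorem in Section~\ref{sec:cycles}. It recovers every part of the original statement, including the number of voters, the open set of utilities, and the entry into the cycle after exactly three updates. All responses are read from one table with four rows.

Section~\ref{sec:convergence} treats the other half of~\cite{wbw}. One lemma gives both convergence theorems, replaces the coefficient calculations for three candidates, and shows that a lead of three suffices for any number of candidates. The two sections are independent, and neither uses a result from the literature.

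\section{Related work}

\paragraph{Pivotal voting and trembling hands.}
Writing the value of a ballot as a sum over pairwise near-ties is the classical calculus of voting~\cite{mo,mw}; our Equation~\eqref{eq:pivot} is an instance. Obraztsova et al.~\cite{oreptj} apply Selten's trembling hand~\cite{selten} to plurality. As noted in~\cite{wbw}, their election without an equilibrium yields a cycle in which two voters exchange ballots under a constant poll. We use this exchange to double the period.

\paragraph{Synchronous dynamics.}
Vasselai~\cite{vasselai} studies convergence, and Kloeckner~\cite{kloeckner} cycles, in other models of simultaneous revision. For the theorems treated here, the only earlier proofs we know are those of~\cite{wbw}, and we keep several of their ideas. Opposing pairs that are either split or pooled on a compromise candidate, a block of loyal voters, and a count that alternates in parity while advancing in steps of two all come from their Section~5.3. Our function $\theta$ is their threshold for pooled voters in another normalization. What is new is an election that needs no other family of thresholds. For convergence, case~(a) of Lemma~\ref{lem:slack} is their separation argument with parity taken into account, and the two flows paired in case~(c) appear in one of their boundary calculations.

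\section{Model: Polls, Beliefs, and Responses}\label{sec:model}

We use the model of~\cite{wbw}. There are $N$ voters and $m\geq3$ candidates. Each voter has a \emph{strict} utility function $u$, meaning that its values on the candidates are distinct. The candidates with the most votes win, and a set of tied winners is worth the average of their utilities. The \emph{profile} $S^t$ lists all ballots in round $t$, and the \emph{poll} $n^t$ lists the vote totals.

\paragraph{Trembling-hand responses.}
A voter's \emph{private counts} $q$ are the poll without her own ballot. She believes that the other ballots \emph{tremble} independently: one cast for $c$ moves to $c'\neq c$ with probability $p\lambda_{cc'}$ and stays with probability $1-p$. The \emph{shares} $\lambda_{cc'}$ are positive constants with $\sum_{c'\neq c}\lambda_{cc'}=1$, and trembles are \emph{uniform} if all shares are equal. We write $v$ for the private counts after the trembles. A \emph{flow} records the number of trembles in each direction; thus $r(A\mapsto B)$ is the flow in which $r$ ballots move from $A$ to $B$ and no others move.

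Let $U(c)$ be her expected utility when a ballot for $c$ is added to $v$. Ballot $c$ \emph{beats} $c'$ if $U(c)>U(c')$ for all sufficiently small $p>0$. Her \emph{response} is the ballot that beats all others; we exhibit it whenever we need it. A feasible flow with $r$ trembles has probability $\Theta(p^r)$. Hence $c$ beats $c'$ if it is at least as good after every flow with at most $r$ trembles, and better after one of them.

\paragraph{Convergence and cycles.}
The profile $S^{t+1}$ consists of all responses to $S^t$. The initial profile is \emph{truthful}: everyone votes for her favorite. A profile is \emph{stable} if it equals its successor. The \emph{preperiod} is the first round whose profile occurs again, and the profiles from then on form the \emph{recurrent orbit}. The periods of the profile and of the poll are their least periods along this orbit.

\section{Convergence in One Step}\label{sec:convergence}

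For a poll $n$ with leaders $A$ and $B$, define the \emph{gap}
\[
s=\min\{n_A,n_B\}-\max_{c\notin\{A,B\}}n_c,
\]
and let $\varepsilon\in\{0,1\}$ be the parity of $n_A-n_B$.

\begin{theorem}[One-step convergence]\label{thm:convergence}
Suppose that the truthful poll satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $s\geq3$, with any number of candidates and any positive shares.
\item[(ii)] $s\geq1+\varepsilon$, with three candidates and uniform trembles.
\end{enumerate}
Then in $S^1$ everyone votes for the one of $A,B$ she prefers, and $S^1$ is stable.
\end{theorem}

In~\cite{wbw}, part~(i) is proved for $s\geq4$, and part~(ii) is the three-candidate refinement. Both depend on how far the other candidates remain behind when the leaders' race first becomes close.

Consider a voter who prefers $X$ to $Y$. Let $e\in\{0,1\}$ be the parity of $q_X-q_Y$, and let $z$ be the largest private count outside $\{X,Y\}$. Say that $X$ is \emph{ahead} if $q_X\geq q_Y$ and \emph{behind} otherwise. Her \emph{slack} is $\sigma=q_Y-e-z$ in the first case and $\sigma=q_X+e-z$ in the second.

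\begin{lemma}[Sufficient slack]\label{lem:slack}
The voter's response is $X$ if \textup{(a)} $\sigma\geq2$. With three candidates, uniform trembles, and $X$ her favorite, it is also $X$ if \textup{(b)} $X$ is ahead and $\sigma\geq0$, or \textup{(c)} $X$ is behind and $\sigma\geq1$.
\end{lemma}

\begin{proof}
If $X$ is ahead, put $L=X$ and $r=(q_X-q_Y+e)/2$. Otherwise put $L=Y$ and $r=(q_Y-q_X-e)/2$. The \emph{closing flow} moves $r\leq q_L$ ballots from $L$ to the other member of $\{X,Y\}$, and leaves $v_Y-v_X=e$. We consider only flows with at most $r$ trembles. After any of them,
\[
v_L-v_c\geq q_L-2r-z=\sigma\qquad(c\notin\{X,Y\}).
\]

(a) Only $X$ and $Y$ can win, whichever ballot is added. So ballot $X$ is always weakly best, and it is strictly best after the closing flow.

(b) Let $Z$ be the third candidate. We have $v_Z\leq v_X$ and $v_Y\leq v_X+1$. If $v_Y\leq v_X$, ballot $X$ elects her favorite alone, and if $v_Y=v_X$, no other ballot does. If $v_Y=v_X+1$, ballot $X$ elects $\{X,Y\}$, while the others elect $\{Y\}$ or $\{Y,Z\}$. Again $X$ is always weakly best, and strictly best after the closing flow.

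(c) We may assume $\sigma=1$. Then $Z$ can win only with ballot $Z$ after the flow $r(Y\mapsto Z)$. In every other situation the comparison in (a) applies; in particular, $X$ beats $Y$. If $r=0$, ballots $X$ and $Z$ elect $\{X,Y\}$ and $\{Y,Z\}$, so $X$ beats $Z$. If $r\geq1$, then after $r(Y\mapsto Z)$ ballot $Z$ elects $\{Y,Z\}$, while ballot $X$ is worth at least $u(Y)$. The closing flow is equally likely, and there $X$ gains $(u(X)-u(Y))/2$ over $Z$. The two payoff differences sum to at least $(u(X)-u(Z))/2>0$, so $X$ beats $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Let $X$ be a voter's preferred leader and $Y$ the other one. At any poll, if she votes for $X$, then $e=1-\varepsilon$, and her slack is at least $s-1$ when $X$ is ahead and at least $s-\varepsilon$ when $X$ is behind. If she votes for neither leader, her slack is at least $s-\varepsilon$. With three candidates this last bound improves to $s+1-\varepsilon$, because removing her ballot lowers $z$.

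Under (i), case~(a) applies to everyone, so $S^1$ is as claimed. The leaders have lost no votes, so the gap is still at least three, and case~(a) now makes everyone stay.

Under (ii), case~(a) covers the supporters of the third candidate $C$, and cases~(b) and~(c) cover the rest. So $S^1$ is as claimed, and its gap is at least $1+n_C^0$. If $n_C^0=0$, then $S^1=S^0$. If $n_C^0\geq2$, case~(a) makes everyone stay. If $n_C^0=1$, the only voter who moved has the same private counts as before and repeats her response. The others vote for their favorites at a gap of at least two, and stay by (b) and~(c).
\end{proof}

\section{Long Cycles from a Counter and a Swap}\label{sec:cycles}

From now on there are three candidates $A,B,C$, and trembles are uniform. The long-cycle theorem of~\cite[Section~5.3]{wbw} is contained in the case $N=3(\ell+4)$ of the following statement.

\begin{theorem}[Long cycles]\label{thm:cycles}
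Let $\ell\geq3$ and $N\geq3\ell+10$ be odd. On a nonempty open set of strict utility profiles for $N$ voters, the dynamics from truthful votes have preperiod exactly three, poll period $\ell$, and profile period $2\ell$. In every round, all three candidates receive votes and $C$ is the only winner.
\end{theorem}

The election has three kinds of voters. Partisans drive the poll, swappers exchange ballots without affecting it, and loyal voters keep $C$ far enough ahead. Table~\ref{tab:example} shows the resulting ballots for $\ell=3$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc|cccccc|c}
\toprule
Round & 0&1&2&3&4&5&6&7&8&9\\
\midrule
Partisan pairs 1, 2 & AB&CC&CC&AB&CC&CC&AB&CC&CC&AB\\
Partisan pair 3     & AB&CC&AB&CC&CC&AB&CC&CC&AB&CC\\
Eager swappers      & AB&BA&AB&BA&AB&BA&AB&BA&AB&BA\\
Lazy swappers       & AB&AB&BA&AB&BA&AB&AB&BA&AB&AB\\
\midrule
$n_A=n_B$ & 5&2&3&4&2&3&4&2&3&4\\
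\bottomrule
\end{tabular}
\caption{The election for $\ell=3$ and $N=21$. In each pair, the voter with favorite $A$ is listed first. Eleven loyal voters always choose $C$. Round $9$ repeats round $3$.}
\label{tab:example}
\end{table}

\subsection{Responses to a Symmetric Poll}

Subtract a constant from each voter's utilities so that $(u(A),u(B),u(C))=(a,b,0)$. We call her
\begin{itemize}
\item \emph{loyal} if $a,b<0$;
\item a \emph{partisan} with \emph{aversion} $w>2$ if $(a,b)$ is a positive multiple of $(1,-w)$ or $(-w,1)$;
\item a \emph{swapper} if $a,b>0$ and the ratio $\max\{a,b\}/\min\{a,b\}$ is either below $2$, in which case she is \emph{eager}, or above $N$, in which case she is \emph{lazy}.
\end{itemize}
For real $x$ with $0\leq x<(N-1)/3$, put
\[
\theta(x)=2+\frac{(N-1-3x)(N+1+x)}{2(N+1-x)}>2.
\]
This function is strictly decreasing. Indeed, the logarithmic derivative of the fraction is
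\[
\frac1{N+1+x}+\frac1{N+1-x}-\frac3{N-1-3x},
\]
which is negative because the last denominator is the smallest.

\begin{lemma}[Responses]\label{lem:responses}
Let $N$ be odd, and let the poll be $(x,x,N-2x)$ with $x\geq2$ and $N-3x\geq4$.
\begin{enumerate}
\item[(a)] A loyal voter at $C$ stays there.
\item[(b)] A partisan at her favorite moves to $C$.
\item[(c)] A partisan at $C$ returns to her favorite if $x$ is odd or $w<\theta(x)$. She stays if $x$ is even and $w>\theta(x)$.
\item[(d)] A swapper at one of $A,B$ moves to the other, except that a lazy swapper at her favorite stays when $x$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, assume that the voter's ballot is $C$ or $A$, and that a partisan has $(a,b)=(1,-w)$. Put $g=N-3x$, which is even exactly when $x$ is odd. The private leads of $C$ over $A$ and $B$ are $(g-1,g-1)$ if she votes for $C$, and $(g+1,g)$ if she votes for $A$. Set
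\[
k=\Bigl\lfloor\frac{q_C-q_A}2\Bigr\rfloor\geq1,
\qquad
K=\binom{q_C}{k}\Bigl(\frac p2\Bigr)^k .
\]

\emph{Only pairwise races matter.} Reaching $v_C\leq N/3$ takes at least $q_C-N/3$ trembles. This number is $2g/3-1$ if she votes for $C$ and $2g/3$ if she votes for $A$. It exceeds $k$ in both cases because $g>3$, so the event has probability $o(K)$ as $p\to0$.

When $v_C>N/3$, at least one of $A,B$ finishes strictly below $C$, whichever ballot is added. The payoff is then a sum of two terms: $A$ contributes $0$, $a/2$, or $a$ according as it finishes below, level with, or above $C$, and likewise for $B$. Write $\alpha_j=\Pr[v_C-v_A=j]$, $\beta_j=\Pr[v_C-v_B=j]$, and $\Delta_c=2(U(c)-U(C))$. Comparing the ballots term by term gives
\begin{equation}\label{eq:pivot}
\begin{aligned}
\Delta_A&=a(\alpha_1+2\alpha_0+\alpha_{-1})+b(\beta_0+\beta_{-1})+o(K),\\
\Delta_B&=b(\beta_1+2\beta_0+\beta_{-1})+a(\alpha_0+\alpha_{-1})+o(K).
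\end{aligned}
\end{equation}

\emph{Cutting a lead.} A tremble $C\mapsto A$ cuts the lead of $C$ over $A$ by two. A tremble $C\mapsto B$ or $B\mapsto A$ cuts it by one, and no other tremble cuts it. So a cut of more than $2k$ has probability $o(K)$, and a cut of $2k$ or $2k-1$ needs at least $k$ trembles. With exactly $k$ trembles, there are $\binom{q_C}{k}$ ways to cut the lead by $2k$. There are $\binom{q_C}{k-1}(q_C-k+1+q_B)$ ways to cut it by $2k-1$: choose $k-1$ trembles $C\mapsto A$, and then one tremble that cuts by one. The two cuts therefore have probabilities $K+o(K)$ and $RK+o(K)$. The same holds for the lead over $B$ with $R'$ in place of $R$, where
\[
R=k\Bigl(1+\frac{q_B}{q_C-k+1}\Bigr),
\qquad
R'=k\Bigl(1+\frac{q_A}{q_C-k+1}\Bigr).
\]
Dividing by $K$ and letting $p\to0$, we obtain the following limits.
\[
\small
\begin{array}{ccc|cc|cc}
\text{Ballot}&x&\text{Leads}&\alpha_1,\alpha_0,\alpha_{-1}&\beta_1,\beta_0,\beta_{-1}&\Delta_A&\Delta_B\\ \hline
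C&\text{odd}&2k+1,\,2k+1&1,0,0&1,0,0&a&b\\
C&\text{even}&2k,\,2k&R,1,0&R,1,0&(2+R)a+b&a+(2+R)b\\
A&\text{odd}&2k+1,\,2k&1,0,0&R',1,0&a+b&(2+R')b\\
A&\text{even}&2k,\,2k-1&R,1,0&\infty,R',1&(2+R)a+(1+R')b&\operatorname{sgn}(b)\cdot\infty
\end{array}
\]
The infinite entries arise because $k-1$ trembles already cut a lead of $2k-1$ to one.

\emph{Reading the table.} The response is the ballot with the largest of $\Delta_A$, $\Delta_B$, and $\Delta_C=0$.

(a) All four margins in the first two rows are negative.

(b) Here $q_B=x\leq2(x-1)=2q_A$, so $2+R\leq2(1+R')$. Since $w>2$, all four margins in the last two rows are negative.

(c) In the first two rows, $\Delta_B<0$. In the first row, $\Delta_A>0$. In the second, $k=(N-1-3x)/2$ and $q_C-k+1=(N+1-x)/2$. Hence $2+R=\theta(x)$, and the entry for $\Delta_A$ is $\theta(x)-w$.

(d) In the last row the response is $B$. In the third row both margins are positive, and the response is $B$ if $a/b<1+R'$ and $A$ if $a/b>1+R'$. In that row $k=g/2$ and $q_A<q_C-k+1$, so $g/2\leq R'<g$ and $2<1+R'<N$. A lazy swapper at her favorite has $a/b>N$, and every other swapper has $a/b<2$.
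\end{proof}

\subsection{The Election and Its Orbit}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
A \emph{pair} consists of one voter with favorite $A$ and one with favorite $B$. Write $[y]=\{1,\ldots,y\}$, with $[0]=\varnothing$. The electorate consists of
\begin{itemize}
\item for each $j\in[\ell]$, a pair of partisans whose aversions both lie in $(\theta(j),\theta(j-1))$;
\item one pair of eager swappers and one pair of lazy swappers;
\item $N-2\ell-4$ loyal voters.
\end{itemize}
These conditions are strict inequalities on each voter's utilities separately. Since $\theta$ is strictly decreasing and exceeds $2$, they define a nonempty open set of strict utility profiles.

\emph{The update.} Call a partisan pair \emph{split} if its members vote for their favorites, and \emph{pooled} if both vote for $C$. Suppose that the partisan pairs in $I\subseteq[\ell]$ are split and the rest are pooled, that each swapper pair casts one ballot for $A$ and one for $B$, and that the loyal voters choose $C$. The truthful profile has this form, with $I^0=[\ell]$. The poll is $(x,x,N-2x)$ with $x=|I|+2$, so $x\geq2$ and $N-3x\geq N-3\ell-6\geq4$. Thus all candidates receive votes, $C$ wins alone, and Lemma~\ref{lem:responses} applies. The aversions of pair $j$ are below $\theta(x)$ if $j>x$ and above it otherwise. The next profile therefore has the same form, with
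\[
I\;\mapsto\;
\begin{cases}
[\ell]\setminus I,&|I|\text{ odd},\\
\{j\in[\ell]\setminus I:\ j>|I|+2\},&|I|\text{ even}.
\end{cases}
\]

\emph{The poll.} As $\ell$ is odd, $I^1=\varnothing$. The update then gives
\[
[y]\;\mapsto\;[\ell]\setminus[y+2]\;\mapsto\;[y+2]
\quad(y=0,2,\ldots,\ell-3),
\qquad
[\ell-1]\;\mapsto\;\varnothing .
\]
So $I^{\ell+1}=I^1$. In rounds $1,\ldots,\ell$, the even sizes $0,2,\ldots,\ell-1$ alternate with the odd sizes $\ell-2,\ell-4,\ldots,1$. These sizes are distinct, so the poll has period exactly $\ell$.

\emph{The profile.} After a round with $|I|$ even, the lazy swappers exchange ballots. After a round with $|I|$ odd, they vote for their favorites, whatever they did before. Since $|I^2|=|I^{\ell+2}|$ is odd, their ballots agree in rounds $3$ and $\ell+3$, and hence repeat every $\ell$ rounds from round $3$ on. The eager swappers exchange ballots in every round. Therefore $S^{2\ell+3}=S^3$. Any return time of the profile is a multiple of $\ell$ because of the poll, and is even because of the eager pair. The period is thus exactly $2\ell$.

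\emph{The preperiod.} Rounds $0,1$ have sizes $\ell,0$, so the lazy swappers are away from their favorites in round $2$. Rounds $2\ell-1,2\ell,2\ell+1$ have sizes $1,\ell-1,0$, so they are at their favorites in round $2\ell+2$. Hence $S^2\neq S^{2\ell+2}$, and $S^2$ is not on the orbit. The preperiod is exactly three.
\end{proof}

\section{Discussion}

\paragraph{What drives the cycle.}
Each feature of Theorem~\ref{thm:cycles} has its own cause. The partisans give the poll its period, the eager pair supplies the factor two, and the lazy pair delays entry into the orbit until round three. Neither a three-way tie in the first poll nor a threshold for leaving one's favorite is needed. Since $N$ can grow while $\ell$ stays fixed, cycles of each of these lengths occur even when the winner holds an arbitrarily large fraction of the votes in every round.

\paragraph{Open questions.}
Our argument relies on a leader who is never challenged. It therefore does not answer the question raised in~\cite{wbw} of whether long cycles can change the winner, and we have not revisited their results on short cycles. Both constructions give periods linear in $N$. We do not know whether three candidates allow faster growth.

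\end{document}
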